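\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\fok}{\mathfrak{k}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\Pmix}{\mathcal{P}_{\mathrm{mix}}}
\newcommand{\red}{/\!\!/}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Limits of geodesic rays of K\"ahler metrics]{Limits of geodesic rays of K\"ahler metrics,\\ with non-abelian symmetry and without symmetry}
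\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $K$ act on a K\"ahler manifold by holomorphic isometries, with moment map $\mu$. We first show that every smooth invariant convex function of $\mu$ generates a ray of K\"ahler polarizations $\shP_t$, $t\ge0$. Second, we show that $\shP_t$ converges at every point to an explicit limit, at the rate $1/t$. For tori and strictly convex functions, existence and convergence are due to Leung and Wang; for general $K$ they were conjectured by Baier, Hilgert, Kaya, Mour\~ao and Nunes. Finally, we drop the symmetry. Every smooth geodesic ray on a compact K\"ahler manifold determines a measurable Lagrangian distribution $\shP_\infty$: the metrics collapse in measure along its real directions, and the reduced complex structures converge almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

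A geodesic ray in the space of K\"ahler metrics can be viewed as a path $\shP_t$ of K\"ahler polarizations of a fixed symplectic manifold $(M,\omega)$. Geometric quantization uses such paths to compare a K\"ahler polarization with a real or mixed one. One therefore wants to know when a ray exists and what it tends to. Leung and Wang \cite{LW} answered both questions for a strictly convex function of the moment map of a torus. We first extend their theorem to all compact connected groups and all smooth invariant convex functions. Second, we treat chains of groups. Finally, we construct a limit for an arbitrary smooth ray.

The toric case goes back to Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}, and imaginary time flows were developed in \cite{MN}. For non-abelian groups, convergence was proved on the regular stratum of the cotangent bundle of a compact group in \cite{BHKMN}, and of a compact symmetric space in \cite{BFHMN}. For general Hamiltonian actions, \cite[Conjecture 7.1]{BHKMN} predicts a ray of invariant K\"ahler polarizations, tending to an invariant polarization whose real directions are the orbits of the torus $T_{\mathrm{inv}}$ generated by the invariant moment map. The proof in \cite{LW} uses holomorphic slices, which require isotropic orbits. We work in one tangent space at a time instead.

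Our first results are stated under the following assumptions.
\begin{enumerate}
\item[$(*_0)$:] $(M,\omega,J)$ is a connected K\"ahler manifold of real dimension $2m$, possibly non-compact. A compact connected Lie group $K$ acts on it by holomorphic isometries, with equivariant moment map $\mu:M\to\fok^*$.
\item[$(*)$:] In addition, $\varphi:\fok^*\to\RR$ is smooth and invariant, and for each $p\in M$ its Hessian $B_p:\fok^*\to\fok$ at $\mu(p)$ is nonnegative on the image of $d\mu_p$. We put $H=\varphi\circ\mu$.
\end{enumerate}
The Hessian condition holds for every convex $\varphi$. We call $\varphi$ \emph{strictly convex} if its Hessian is positive definite. Let $\sigma_p:\fok\to T_pM$ be the infinitesimal action, let $\shP_J=T^{0,1}_JM$, and set
\begin{equation}\label{eq-N}
N_p=\sigma_p\circ B_p\circ d\mu_p\in\operatorname{End}(T_pM).
\end{equation}

\begin{theorem}[Theorem \ref{thm-exist}]\label{thmA}
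Under $(*)$, for all $t\ge0$ the distribution $\shP_t=e^{itN}\shP_J$ is the K\"ahler polarization of a $K$-invariant complex structure $J_t$ compatible with $\omega$, and $(J_t)$ is the ray generated by $H$. If $M$ is compact, $g_t=\omega(-,J_t-)$ is a smooth geodesic ray in the space of K\"ahler metrics. If $K$ is a torus, the Hessian condition in $(*)$ is also necessary for the ray to exist.
\end{theorem}

The limit is a distribution $\Pmix$ built from the eigenspaces of $N$ (Definition \ref{def-mix}). For strictly convex $\varphi$ it has the following form. Identify $\fok^*$ with $\fok$ by an invariant inner product. Let $\fok_{\mu(p)}$ be the centralizer of $\mu(p)$, let $\fon_p\subset\fok_\CC$ be the sum of the positive eigenspaces of $-i\operatorname{ad}\mu(p)$, and let $\shD_\CC=(\ker d\mu_p)\otimes\CC$. Then
\begin{equation}\label{eq-mix}
(\Pmix)_p=\sigma_p(\fon_p)\oplus\sigma_p(\fok_{\mu(p)})_\CC\oplus\Big(\big((\shP_J)_p\oplus\sigma_p(\bar\fon_p)\big)\cap\shD_\CC\Big).
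\end{equation}
For a torus $\fon_p=0$, and this is the polarization of \cite{LW}.

\begin{theorem}[Theorem \ref{thm-limit}]\label{thmB}
Under $(*)$, at every $p\in M$ we have $(\shP_t)_p=(\Pmix)_p+O(1/t)$ in the Lagrangian Grassmannian. On a dense open set the estimate holds locally in every $C^k$ norm, and $\Pmix$ is a smooth $K$-invariant polarization there. If $\varphi$ is strictly convex, $\Pmix$ is given by \eqref{eq-mix} and its real directions are $\sigma_p(\fok_{\mu(p)})$.
\end{theorem}

For smooth strictly convex $\varphi$ this proves the prediction of \cite{BHKMN} described above (see Remark \ref{rem-conj}). It also identifies the limit off the regular stratum, and shows that it does not depend on $\varphi$. The method reaches integrable systems that do not come from a holomorphic torus action.

\begin{theorem}[Theorem \ref{thm-chain}]
Under $(*_0)$, a sum of smooth invariant convex functions of the moment maps of a chain $K\supset K_1\supset\dots\supset K_r$ of closed connected subgroups generates a ray, and its polarizations converge at every point. On a coadjoint orbit of $U(n)$, the Gelfand--Cetlin polarization is, on a dense open set, the limit of such a geodesic ray starting at the homogeneous K\"ahler structure.
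\end{theorem}

Hamilton and Konno \cite{HK} had reached the Gelfand--Cetlin polarization, at the level of holomorphic sections, by toric degeneration.

One would like a limit with no symmetry assumption at all. Every smooth geodesic ray is generated by a function $H$, namely minus its initial velocity. For an isotropic subspace $I$ and a Lagrangian subspace $P$, write $P\red I$ for the reduction of $P$ to $(I^\omega/I)\otimes\CC$.

\begin{theorem}[Theorem \ref{thm-general}]\label{thmD}
Let $M$ be compact and let $(J_t)$ be any smooth geodesic ray, with generator $H$. There is a measurable field $\shP_\infty$ of nonnegative Lagrangian subspaces, invariant under the Hamiltonian flow of $H$, such that the following hold with $I=\shP_\infty\cap TM$.
\begin{enumerate}
\item $g_t|_I\to0$ in measure, and $\shP_t\red I\to\shP_\infty\red I$ almost everywhere. These two properties determine $\shP_\infty$ almost everywhere.
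\item Every invariant measurable field of nonnegative Lagrangian subspaces contains $I$ almost everywhere. In particular, $I$ depends only on $\omega$ and $H$.
\item $\shP_t\to\shP_\infty$ in the Lagrangian Grassmannian at almost every point where $g_t|_I=O(1/t)$, and in measure on the set where $\shP_\infty$ is real.
\end{enumerate}
\end{theorem}

For example, $J_t$ converges almost everywhere to a compatible almost complex structure if and only if the flow of $H$ preserves some measurable compatible almost complex structure. The proof combines an $L^{1/2}$ estimate on the upper half-plane with the invariant measures of the linearized flow.

Theorem \ref{thmD} falls short of convergence in the Grassmannian in one case: $0<\dim I<m$ and the collapse is slower than $1/t$. This does not occur under $(*)$, and we do not know whether it occurs on a set of positive measure for any smooth ray. We also make no claim about regularity or involutivity of $\shP_\infty$ in general.

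Holomorphic maps to the Siegel space along Monge--Amp\`ere leaves appear in the work of Lempert and Sz\H{o}ke \cite{LS}. Limits at infinity of stationary scalar Herglotz functions are studied in \cite{AW}, and the use of invariant measures on flag bundles is standard for cocycles \cite{Zi}. For other results on long geodesics see \cite{AT,Be}. The behaviour of quantum states, which we do not treat, is studied in \cite{BFHMN,BHKMN,LW2,WY}.

\section{Preliminaries}

\subsection{Hamiltonian actions}
Our conventions are $\omega(-,X_f)=df$ and $\omega(v,\sigma_p\eta)=\langle d\mu_p(v),\eta\rangle$. Assume $(*_0)$, let $\varphi$ be any smooth invariant function, and put $H=\varphi\circ\mu$ and $\xi_p=d\varphi_{\mu(p)}\in\fok$. Then $X_H(p)=\sigma_p\xi_p$. The map $p\mapsto\xi_p$ is equivariant, so $B_p\,d\mu_p(\sigma_p\eta)=[\eta,\xi_p]$. Hence the endomorphism \eqref{eq-N} satisfies
\begin{equation}\label{eq-Nsigma}
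N_p\sigma_p=-\sigma_p\operatorname{ad}\xi_p,\qquad Q_p(v,w):=\omega(v,N_pw)=\langle d\mu_p(v),B_p\,d\mu_p(w)\rangle .
\end{equation}
The form $Q_p$ is symmetric, so $N_p\in\mathfrak{sp}(T_pM)$. The Hessian condition in $(*)$ says that $Q_p\ge0$.

\subsection{Lagrangian subspaces and polarizations}
We recall some standard linear algebra. Let $(V,\omega)$ be a real symplectic space of dimension $2m$. On $V_\CC$ consider the Hermitian form $h(v,w)=i\omega(v,\bar w)$. A Lagrangian subspace $P\subset V_\CC$ is \emph{positive}, or \emph{nonnegative}, if $h|_P$ is. If $P$ is nonnegative, the null space of $h|_P$ is $P\cap\bar P$. This is the complexification of the \emph{real part} $P_\RR=P\cap V$.

The positive Lagrangians are the spaces $T^{0,1}_J$ of compatible complex structures $J$. For $P$ positive and $v=v'+v''\in P\oplus\bar P$, put $|v|_P^2=h(v',v')-h(v'',v'')$. This norm extends the metric $\omega(-,J-)$, and
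\begin{equation}\label{eq-norm}
|v|_P=\sup_{0\ne w\in V_\CC}\frac{|\omega(v,w)|}{|w|_P}\quad(v\in V_\CC),\qquad
|v|_P^2=2\sup_{0\ne w\in P}\frac{|\omega(v,w)|^2}{h(w,w)}\quad(v\in V).
\end{equation}
By the second formula, if $v\in V$ and $|v|_{P_t}\to0$, then every limit point of $P_t$ is $\omega$-orthogonal to $v$, and so contains $v$.

Let $R$ be positive. Every nonnegative $P$ is the graph of a map $Z(P;R):R\to\bar R$ of norm at most $1$, and $P$ is positive exactly when the norm is less than $1$. If $\|Z(P;R)\|\le\rho<1$, then $|\cdot|_P^2$ and $|\cdot|_R^2$ agree within a factor $(1+\rho)/(1-\rho)$.

For an isotropic $I\subset V$, let $P\red I$ be the image of $P\cap I^\omega_\CC$ in $(I^\omega/I)_\CC$. If $P$ is positive, this is a positive Lagrangian that depends holomorphically on $P$. If $P$ is nonnegative with real part $I$, then $P\red I=P/I_\CC$ is also positive.

A \emph{polarization} is a smooth involutive Lagrangian subbundle of $TM\otimes\CC$ whose real part has locally constant rank.

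\subsection{Geodesic rays}
Let $H$ be a smooth function on $(M,\omega)$ with complete Hamiltonian flow $\Phi_s$.

\begin{definition}
A \emph{ray generated by $H$} is a smooth family $(J_t)_{t\ge0}$ of compatible complex structures, with polarizations $\shP_t$, such that for every $p$ the map
\[
F_p(s+it)=\big((\Phi_s)_*\shP_t\big)_p
\]
from the upper half-plane to the Grassmannian of $T_pM\otimes\CC$ is holomorphic.
\end{definition}

By construction,
\begin{equation}\label{eq-equiv}
F_{\Phi_s(p)}(\tau+s)=d\Phi_s\,F_p(\tau)\qquad(s\in\RR).
\end{equation}
The map $F_p$ is determined by its values on $\RR$, so the ray is determined by $J_0$ and $H$. It is the imaginary time flow of \cite{MN,LW}. The next lemma is the description of geodesics due to Semmes \cite{Se} and Donaldson \cite{Do}; we include the computation to fix signs. Put $d^cf=-df\circ J$. A smooth path of K\"ahler forms $\omega_t=\omega+dd^cu_t$ is a \emph{geodesic} if $\ddot u_t=|d\dot u_t|^2_{\omega_t}$.

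\begin{lemma}\label{lem-SD}
Let $M$ be compact. Rays $(J_t)$ generated by $H$ with $J_0=J$ correspond to smooth geodesics $(u_t)_{t\ge0}$ with $u_0=0$ and $\dot u_0=-H$. The correspondence is through biholomorphisms $\psi_t:(M,J_t)\to(M,J)$ with $\psi_t^*\omega_t=\omega$.
\end{lemma}

\begin{proof}
Put $\tilde J=(\Phi_s)_*J_t$. If $v(s,t)\in\ker(\tilde J+i)$, then
\[
(\tilde J+i)(\partial_s+i\partial_t)v=-(\partial_s\tilde J+\tilde J\partial_t\tilde J)v.
\]
So holomorphy of all $F_p$ is equivalent to $\dot J_t=-J_t\shL_{X_H}J_t$. By integrability, the right side equals $-\shL_{J_tX_H}J_t$.

Given a ray, let $\chi_t$ be the flow of the time-dependent field $J_tX_H$, and put $\psi_t=\chi_t^{-1}$. Then $\chi_t^*J_t=J$, and $\omega_t=\chi_t^*\omega$ satisfies $\dot\omega_t=-dd^c(H\circ\chi_t)$. With $\dot u_t=-H\circ\chi_t$ we get $\ddot u_t=|X_H|^2_{g_t}\circ\chi_t=|d\dot u_t|_{\omega_t}^2$.

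Given a geodesic, let $\psi_t$ be the flow of $-\nabla^{\omega_t}\dot u_t$. Then $\psi_t^*\omega_t=\omega$ and $\dot u_t\circ\psi_t=-H$. Hence $J_t=\psi_t^*J$ satisfies $\dot J_t=-\shL_{J_tX_H}J_t$.
\end{proof}

\subsection{The theorems of Herglotz and Birkhoff}
Let $k_t(s)=t/\pi(s^2+t^2)$ be the Poisson kernel. We use three classical facts.
\begin{enumerate}
\item[(T1)] Let $u$ be harmonic on the upper half-plane and continuous up to $\RR$. If $u\ge0$, then $\int u(s)k_t(s)\,ds\le u(it)$. If $u$ is bounded, equality holds.
\item[(T2)] Let $Y$ be a holomorphic map from the upper half-plane to symmetric matrices, with $\Im Y>0$. Then
\[
Y(\tau)=Y_0+\tau D+\int_\RR\Big(\frac1{x-\tau}-\frac{x}{1+x^2}\Big)d\Omega(x),
\]
where $Y_0$ is real, $D\ge0$, and $\Omega$ is a nonnegative matrix measure with $\int(1+x^2)^{-1}d\Omega$ finite (see \cite{GT}).
\item[(T3)] Let $\Phi_s$ be a measure preserving flow on a probability space and let $f$ be bounded and measurable. As $t\to\infty$, $\int f(\Phi_{-s}x)k_t(s)\,ds$ converges almost everywhere to the conditional expectation of $f$ on the invariant sets.
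\end{enumerate}
The last is Birkhoff's theorem, because $k_t$ is an average of the uniform densities on intervals $[-T,T]$, with weight escaping to $T=\infty$.

\section{Main results}

\subsection{Construction of $\Pmix$ on K\"ahler manifolds with $K$-symmetry}
In the next lemma, $V$ is a symplectic vector space and $N\in\mathfrak{sp}(V)$ has $Q=\omega(-,N-)\ge0$. We write
\[
A=iN,\qquad L=\im N\cap\ker N,\qquad V_0=\ker N^2,
\]
and $V_+,V_-\subset V_\CC$ for the sums of the positive and of the negative eigenspaces of $A$. Note that $V_-=\bar V_+$ and
\begin{equation}\label{eq-hA}
h(Av,w)=h(v,Aw)=Q(v,\bar w).
\end{equation}

\begin{lemma}\label{lem-spec}
Let $P$ be a positive Lagrangian, put $W=V_-\oplus(\ker N)_\CC$, and let $\pi:W\to(\ker N)_\CC$ be the projection.
\begin{enumerate}
\item $V_\CC=V_+\oplus(V_0)_\CC\oplus V_-$ is an $h$-orthogonal decomposition, $\pm h$ is positive on $V_\pm$, and $NV_0=L$.
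\item $P+W=V_\CC$ and $\pi(P\cap W)=(P\oplus V_-)\cap(\ker N)_\CC$.
\item The sum $P^N=V_+\oplus L_\CC\oplus\pi(P\cap W)$ is direct and has dimension $m$. The form $h$ is nonnegative on it, with null space $L_\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $Q$ is an inner product on $V/\ker N\cong\im N$. The map $N$ is skew for it, since $Q(Nv,w)=\omega(Nv,Nw)$. So $A$ is diagonalizable on $(\im N)_\CC$, with real eigenvalues. It follows that the generalized kernel of $N$ is $V_0$, that $NV_0=L$, and that the decomposition holds. Orthogonality and the signs follow from \eqref{eq-hA}.

(2) Since $(\im N)^\omega=\ker N$, the space $W$ is $\omega$-orthogonal to $V_-\oplus L_\CC$. Counting dimensions gives $W^\omega=V_-\oplus L_\CC$. On this space $h\le0$, so $(P+W)^\omega=P\cap W^\omega=0$. The second equality is immediate.

(3) If $w\in P\cap W$ and $\pi w\in L_\CC$, then $w\in P\cap W^\omega=0$. Thus $\pi$ is injective on $P\cap W$ and the sum is direct. By (2), $\dim(P\cap W)=m-\dim V_+-\dim L$. The three summands are $h$-orthogonal, $h$ vanishes on $L_\CC$, and $h(\pi w,\pi w)\ge h(w,w)>0$ for $0\ne w\in P\cap W$.
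\end{proof}

\begin{definition}\label{def-mix}
Under $(*)$, let $(\Pmix)_p$ be the space $P^N$ for $P=(\shP_J)_p$ and $N=N_p$. Let $\check M$ be the set on which the ranks of $N$ and $N^2$ are locally constant.
\end{definition}

Ranks are lower semicontinuous, so $\check M$ is open and dense. On $\check M$ the multiplicity of the eigenvalue $0$ of $A$ is locally constant, so the other eigenvalues locally stay away from $0$. Hence all the spaces in Lemma \ref{lem-spec} form smooth bundles over $\check M$. Both $\check M$ and $\Pmix$ are $K$-invariant.

\begin{lemma}\label{lem-strict}
If $\varphi$ is strictly convex, then $L_p=\sigma_p(\fok_{\mu(p)})$ and \eqref{eq-mix} holds.
\end{lemma}

\begin{proof}
We omit $p$. Here $\ker N=\ker Q=\ker d\mu$, so $\im N=(\ker d\mu)^\omega=\sigma(\fok)$ and $L=\sigma(\fok_\mu)$. By \eqref{eq-Nsigma}, $V_+$ is the image under $\sigma$ of the positive eigenspaces of $-i\operatorname{ad}\xi$. After identifying $\fok^*$ with $\fok$ we have $\operatorname{ad}\xi=B\operatorname{ad}\mu$. Taking transposes shows that $B$ commutes with $\operatorname{ad}\mu$. Since $B>0$, the positive eigenspaces of $-i\operatorname{ad}\xi$ add up to $\fon$.
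\end{proof}

\subsection{Construction of $\{J_t\}_{t\ge0}$}
The formula for the flow in the next lemma is that of collective motion \cite{GS1}.

\begin{lemma}\label{lem-flow}
Assume $(*_0)$ and let $\varphi$ be smooth and invariant. The flow of $H=\varphi\circ\mu$ is $\Phi_s(p)=\exp(s\xi_p)\,p$. For every $K$-invariant distribution $\shP\subset TM\otimes\CC$ we have $(\Phi_s)_*\shP=e^{sN}\shP$.
\end{lemma}

\begin{proof}
By equivariance, $\xi$ is constant along the curve $\exp(s\xi_p)p$. So this is an integral curve of $X_H$.

Fix $p$. The functions $H$ and $\langle\mu,\xi_p\rangle$ Poisson commute, so the flow of their difference is $\exp(-s\xi_p)\circ\Phi_s$. Its vector field $q\mapsto\sigma_q(\xi_q-\xi_p)$ vanishes at $p$ and has linearization $N_p$ there. Hence
\[
(d\Phi_s)_p=d(\exp s\xi_p)_p\circ e^{sN_p}.
\]
By invariance of $\shP$, we get $((\Phi_s)_*\shP)_p=(d\Phi_{-s})_p^{-1}\shP_{\Phi_{-s}(p)}=e^{sN_p}\shP_p$.
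\end{proof}

Part (1) below is the familiar positivity of the complex linear canonical transformations generated by nonnegative quadratic forms; compare \cite{Ho}.

\begin{lemma}\label{lem-pos}
In the setting of Lemma \ref{lem-spec}, let $t>0$ and $P_t=e^{tA}P$.
\begin{enumerate}
\item $P_t$ is a positive Lagrangian.
\item If $v\in\ker N$, then $|v|_{P_t}\le|v|_P$.
\item If $v=Na\in L$, then $|v|^2_{P_t}\le Q(a,a)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $e^{tA}$ preserves $\omega$. For $w\in P$ and $w_t=e^{tA}w$, equation \eqref{eq-hA} gives
\begin{equation}\label{eq-mono}
\frac{d}{dt}h(w_t,w_t)=2Q(w_t,\bar w_t)\ge0.
\end{equation}
This proves (1). If $Nv=0$, then $\omega(w_t,v)=\omega(w,v)$, and (2) follows from \eqref{eq-norm}. If also $v=Na$, then
\[
|\omega(w,v)|^2=|Q(w_t,a)|^2\le Q(a,a)\,Q(w_t,\bar w_t).
\]
Integrating, $2t|\omega(w_t,v)|^2\le Q(a,a)h(w_t,w_t)$. Now (3) follows from \eqref{eq-norm}.
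\end{proof}

\begin{theorem}\label{thm-exist}
Under $(*)$, the distributions $\shP_t=e^{itN}\shP_J$, $t\ge0$, are the polarizations of a $K$-invariant ray $(J_t)$ generated by $H$. If $M$ is compact, each $(M,J_t)$ is biholomorphic to $(M,J)$ and $g_t$ is a smooth geodesic ray. Conversely, assume $(*_0)$ with $K$ a torus. If $\varphi$ is smooth and $\varphi\circ\mu$ generates a ray starting at $J$, then $(*)$ holds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-pos}, $\shP_t$ is a positive Lagrangian subbundle. It is smooth in $(t,p)$ and $K$-invariant. Let $v_1,\dots,v_m$ be a local frame of $\shP_J$. The functions
\[
\omega\big([e^{\tau N}v_a,e^{\tau N}v_b],\,e^{\tau N}v_c\big)
\]
are entire in $\tau$. They vanish for real $\tau$, because then $e^{\tau N}\shP_J=(\Phi_\tau)_*\shP_J$ is involutive and Lagrangian. So they vanish for all $\tau$. Thus $\shP_t$ is involutive, and $J_t$ is integrable by the Newlander--Nirenberg theorem. Lemma \ref{lem-flow}, applied to $\shP_t$, gives $F_p(\tau)=e^{\tau N_p}(\shP_J)_p$, which is holomorphic. The statement for compact $M$ is Lemma \ref{lem-SD}.

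For the converse, $F_p(\tau)$ and $e^{\tau N_p}(\shP_J)_p$ agree on $\RR$, hence on the upper half-plane. Since $K$ is abelian, \eqref{eq-Nsigma} gives $N^2=0$. For $0\ne w\in(\shP_J)_p$, the equality in \eqref{eq-mono} then gives
\[
0<h(w_t,w_t)=h(w,w)+2tQ(w,\bar w)\qquad\text{for all }t\ge0.
\]
So $Q(w,\bar w)\ge0$. The real subspace $\im N$ is isotropic, so $\shP_J\cap(\im N)_\CC=0$. Taking $\omega$-orthogonals, $\shP_J+(\ker N)_\CC$ is the whole space. Therefore $Q\ge0$.
\end{proof}

\subsection{Degeneration of $\shP_t$ to $\Pmix$}

\begin{theorem}\label{thm-limit}
Under $(*)$, for every $p\in M$ the distance from $(\shP_t)_p$ to $(\Pmix)_p$ in the Grassmannian is $O(1/t)$. On compact subsets of $\check M$ this holds in every $C^k$ norm, and $\Pmix|_{\check M}$ is a $K$-invariant polarization. At every point, $(\Pmix)_p$ is a nonnegative Lagrangian with real part $L_p$. If $\varphi$ is strictly convex, it is given by \eqref{eq-mix}, and $L_p=\sigma_p(\fok_{\mu(p)})$.
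\end{theorem}

\begin{proof}
Use the notation of Lemma \ref{lem-spec} at $p$, and let $C$ be the $g_0$-orthogonal complement of $\ker N$ in $V_0$. Then $V_\CC=V_+\oplus C_\CC\oplus W$, and $A$ maps $C_\CC$ isomorphically onto $L_\CC$. Since $P+W=V_\CC$, there is a linear map $\ell:V_+\oplus C_\CC\to W$ with
\[
P=(1+\ell)V_+\oplus(1+\ell)C_\CC\oplus(P\cap W).
\]
There is $c>0$ such that $e^{-tA}=O(e^{-ct})$ on $V_+$ and $e^{tA}=\pi+O(e^{-ct})$ on $W$. On $C_\CC$ we have $e^{tA}=1+tA$. So $e^{tA}P$ is spanned by the vectors
\begin{align*}
e^{tA}(1+\ell)e^{-tA}x&=x+O(e^{-ct}),&&x\in V_+,\\
t^{-1}e^{tA}(1+\ell)a&=Aa+O(1/t),&&a\in C_\CC,\\
e^{tA}w&=\pi w+O(e^{-ct}),&&w\in P\cap W.
\end{align*}
When $x$, $a$ and $w$ run through bases, the leading terms form a basis of $P^N$. This proves the pointwise estimate. In particular $P^N$ is Lagrangian. By Lemma \ref{lem-spec}(3) it is nonnegative with real part $L$.

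Near a point of $\check M$, the map $\ell$ and the bases can be chosen smoothly and $c$ uniformly. Differentiating the exponentially small terms in $p$ produces only polynomial factors in $t$. So the three estimates hold with all derivatives. A $C^1$ limit of involutive subbundles is involutive, and $\dim L$ is locally constant on $\check M$. Hence $\Pmix|_{\check M}$ is a polarization. The last assertion is Lemma \ref{lem-strict}.
\end{proof}

\begin{remark}\label{rem-conj}
By the principal cross-section theorem \cite[\S3]{LMTW}, there is a dense open set of points $p$ such that $\mu(p)$ is conjugate into one fixed face of the Weyl chamber and the commutator subgroup of $K_{\mu(p)}$ fixes $p$. There $\sigma_p(\fok_{\mu(p)})$ is the tangent space to the orbit of the connected centre of $K_{\mu(p)}$. This is the $T_{\mathrm{inv}}$-orbit, so for strictly convex $\varphi$ the real directions of $\Pmix$ are those predicted in \cite{BHKMN}.
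\end{remark}

\subsection{Chains of subgroups and the Gelfand--Cetlin polarization}
We now combine the construction with Thimm's method \cite{Th}.

\begin{theorem}\label{thm-chain}
Assume $(*_0)$. Let $K\supset K_1\supset\dots\supset K_r$ be closed connected subgroups, with moment maps $\mu_j$. Let $\varphi_j$ be smooth invariant convex functions on $\fok_j^*$, with endomorphisms $N_j$ as in \eqref{eq-N}.
\begin{enumerate}
\item $H=\sum_j\varphi_j\circ\mu_j$ generates the ray $\shP_t=e^{itN_r}\cdots e^{itN_1}\shP_J$, and $\lim_{t\to\infty}(\shP_t)_p$ exists for every $p$.
\item If $\varphi_j$ is strictly convex, the limit contains $X_{f\circ\mu_j}(p)$ for every smooth invariant function $f$ on $\fok_j^*$.
\item Let $M$ be a coadjoint orbit of $U(n)$ with its invariant K\"ahler structure, and take $K_j=U(n-j)$ and $\varphi_j=\frac12|\cdot|^2$ for $1\le j<n$. Then the limit is the Gelfand--Cetlin polarization on a dense open set.
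\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $R_j(\tau)=e^{\tau N_j}\cdots e^{\tau N_1}\shP_J$; this distribution is $K_j$-invariant. The summands of $H$ Poisson commute. Applying Lemma \ref{lem-flow} to each in turn gives $R_r(s)=(\Phi_s)_*\shP_J$ for real $s$. Analytic continuation in $\tau$, as in Theorem \ref{thm-exist}, shows that $R_r(\tau)$ is involutive and that $(\Phi_s)_*R_r(\tau)=R_r(\tau+s)$. By Lemma \ref{lem-pos}(1), $R_r(it)$ is positive. So it is the ray generated by $H$.

By Lemma \ref{lem-spec}(1), a Pl\"ucker vector of $R_r(it)_p$ is a nonzero finite sum $\sum t^ke^{\lambda t}c_{k,\lambda}$ with all $\lambda$ real. Its class in projective space converges to that of the dominant term.

(2) Let $v=X_{f\circ\mu_j}(p)$. Then $v\in\sigma_p(\fok_j)=\im N_j$. For $k\ge j$ the function $f\circ\mu_j$ is $K_k$-invariant, so $d\mu_k(v)=0$ and $N_kv=0$. Apply Lemma \ref{lem-pos}(3) to the $j$-th factor, noting that its bound does not depend on $P$, and Lemma \ref{lem-pos}(2) to the later factors. This gives $g_t(v,v)=O(1/t)$. By the remark after \eqref{eq-norm}, the limit contains $v$.

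(3) By Guillemin and Sternberg \cite{GS2}, on a dense open set the vectors in (2) span a Lagrangian subspace, which is the Gelfand--Cetlin polarization.
\end{proof}

\subsection{The limit of a geodesic ray without symmetry}
From now on $M$ is compact, $(J_t)$ is any ray, $H$ is its generator, and no group action is given. Let $\nu$ be the Liouville probability measure. A measurable field of subspaces $\Lambda_p$ is \emph{invariant} if, for each $s$, $d\Phi_s\Lambda_p=\Lambda_{\Phi_s(p)}$ for almost every $p$.

\begin{theorem}\label{thm-general}
There is an invariant measurable field $\shP_\infty$ of nonnegative Lagrangians, with real part $I$, such that:
\begin{enumerate}
\item $g_t|_I\to0$ in measure, and $\shP_t\red I\to\shP_\infty\red I$ almost everywhere; these properties determine $\shP_\infty$ almost everywhere;
\item every invariant measurable field of nonnegative Lagrangians contains $I$ almost everywhere;
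\item $\shP_t\to\shP_\infty$ at almost every point where $g_t|_I=O(1/t)$, and in measure on the set where $\dim I=m$.
\end{enumerate}
\end{theorem}

We need some notation and three lemmas. Write $|\cdot|_\tau$ for the norm defined by $F_p(\tau)$, and $\|\cdot\|_\tau$ for the operator norm. Thus $|\cdot|_{it}$ extends $g_t$. By the Schwarz lemma,
\[
\|Z(F_p(\tau);F_p(it))\|\le|\tau-it|/|\tau+it|.
\]
For $\tau=it+s$ with $|s|\le t$ this is at most $1/\sqrt5$. Hence
\begin{equation}\label{eq-schwarz}
\|\cdot\|_{it+s}\le3\,\|\cdot\|_{it}\qquad(|s|\le t).
\end{equation}

Let $\shB$ be the compact space of pairs $(p,\Lambda)$, where $\Lambda\subset T_pM\otimes\CC$ is a nonnegative Lagrangian. The flow lifts to $\shB$ by its differential. Let $\shM$ be the set of invariant probability measures on $\shB$ that project to $\nu$.

Let $\kappa_t$ be the image of $\nu$ under $p\mapsto(p,F_p(it))$. A \emph{limit measure} is a weak limit of $\kappa_{t_k}$ with $t_k\to\infty$. Limit measures exist by compactness, and they lie in $\shM$. Indeed, by \eqref{eq-equiv}, $(\Phi_s)_*\kappa_t$ is the image of $\nu$ under $p\mapsto(p,F_p(it+s))$, and Cauchy's estimate gives
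\[
\big\|Z(F_p(it+s);F_p(0))-Z(F_p(it);F_p(0))\big\|\le|s|/t.
\]
Moreover, if $\kappa_{t_k}\to\kappa'$, then
\begin{equation}\label{eq-young}
\int f\,d\kappa_{t_k}\longrightarrow\int f\,d\kappa'
\end{equation}
for every bounded $f$ that is measurable in $p$ and continuous in $\Lambda$. This holds because all these measures project to $\nu$, and by Lusin's theorem $f$ can be approximated by continuous functions in the norm $\int\sup_\Lambda|f|\,d\nu$.

For $(p,\Lambda)\in\shB$ the spaces $F_p(\tau)$ and $\bar\Lambda$ are transverse. Let $S_\tau=S_\tau(p,\Lambda)$ be the involution equal to $1$ on $F_p(\tau)$ and to $-1$ on $\bar\Lambda$. It is holomorphic in $\tau$, and continuous in $(\tau,p,\Lambda)$ for $\Im\tau\ge0$. If $v=x+y\in F_p(\tau)\oplus\bar\Lambda$, then
\[
\Re h(S_\tau v,v)=h(x,x)-h(y,y)\ge0,
\]
with equality exactly when $v\in\Lambda\cap\bar\Lambda$. So $\Gamma_{p,\Lambda}(v)=\Re h(S_0v,v)$ is a nonnegative Hermitian form with null space $\Lambda\cap\bar\Lambda$. It does not depend on $t$, and
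\begin{equation}\label{eq-Gamma}
\Gamma_{p,\Lambda}(v)\le\|S_0\|_{it}\,|v|_{it}^2 .
\end{equation}
The main estimate says that the fixed operator $S_0$ stays bounded, in probability, for the degenerating metrics $g_t$.

\begin{lemma}\label{lem-key}
There is a constant $C_m$, depending only on $m$, such that
\[
\int_\shB\|S_0\|_{it}^{1/2}\,d\kappa\le C_m\qquad\text{for all }\kappa\in\shM\text{ and }t>0.
\]
\end{lemma}

\begin{proof}
Fix $(p,\Lambda)$ and $t$, and put $R=F_p(it)$. The space $\bar\Lambda$ is the graph of a contraction $c:\bar R\to R$. For $v'+v''\in R\oplus\bar R$ we have $S_{it}(v'+v'')=v'-v''-2cv''$. Hence $\|S_{it}\|_{it}\le3$.

Let $|v|_{it}\le2$ and $f(\tau)=h(S_\tau v,v)$. Then $\Re f\ge0$ and $|f(it)|\le12$. We use Kolmogorov's argument for conjugate functions. For $\epsilon>0$, the harmonic function $\Re(f+\epsilon)^{1/2}$ is at least $|f+\epsilon|^{1/2}/\sqrt2$. Applying (T1) and letting $\epsilon\to0$ gives
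\[
\int|f(s)|^{1/2}k_t(s)\,ds\le\sqrt{24}.
\]
Let $(e_a)$ be an orthonormal basis for $|\cdot|_{it}$. Then $\|S_s\|_{it}\le\sum_{a,b}|h(S_se_a,e_b)|$. By the polarization identity, each $h(S_se_a,e_b)$ is a combination of the four values $f(s)$ obtained from $v=e_a+i^ke_b$. Therefore
\[
\int\|S_s(p,\Lambda)\|_{it}^{1/2}k_t(s)\,ds\le C'_m .
\]
For $|s|\le t$, equations \eqref{eq-equiv} and \eqref{eq-schwarz} give
\[
\|S_0(\Phi_{-s}(p,\Lambda))\|_{it}=\|S_s(p,\Lambda)\|_{it+s}\le3\|S_s(p,\Lambda)\|_{it}.
\]
Take square roots and integrate against $k_t(s)\,ds\,d\kappa$ over $|s|\le t$. Since $\kappa$ is invariant and $\int_{-t}^tk_t=\frac12$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-real}
There is an invariant measurable field $I$ of isotropic subspaces of $TM$ such that every limit measure is concentrated on $\{\Lambda_\RR=I_p\}$, and every $\kappa\in\shM$ is concentrated on $\{\Lambda_\RR\supset I_p\}$.
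\end{lemma}

\begin{proof}
Let $\kappa\in\shM$ and let $\kappa'=\lim\kappa_{t_k}$ be a limit measure. Denote their disintegrations over $\nu$ by $\kappa_p$ and $\kappa'_p$. On $\shB\times_M\shB$, let $\lambda_k$ be the image of $\kappa$ under $(p,\Lambda)\mapsto(p,\Lambda,F_p(it_k))$. For continuous $f$, apply \eqref{eq-young} to the function $(p,\Lambda')\mapsto\int f(p,\Lambda,\Lambda')\,d\kappa_p(\Lambda)$. This shows that $\lambda_k$ converges weakly to $\lambda=\int\kappa_p\otimes\kappa_p'\,d\nu$.

For $b>0$ the set
\[
E_b=\{(p,\Lambda,\Lambda'):\ \Gamma_{p,\Lambda}(w)\le b\,h(w,w)\text{ for all }w\in\Lambda'\}
\]
is closed. For $w\in F_p(it)$ we have $|w|^2_{it}=h(w,w)$. So \eqref{eq-Gamma}, Lemma \ref{lem-key} and Markov's inequality give $\lambda_k(E_b)\ge1-C_mb^{-1/2}$. As $E_b$ is closed, the same bound holds for $\lambda$. Hence $\lambda(\bigcup_bE_b)=1$. On $E_b$, an $h$-null vector of $\Lambda'$ is null for $\Gamma_{p,\Lambda}$. Therefore, for almost every $p$,
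\begin{equation}\label{eq-incl}
\Lambda'_\RR\subset\Lambda_\RR\qquad\text{for $\kappa_p\otimes\kappa'_p$-almost every }(\Lambda,\Lambda').
\end{equation}

First take $\kappa=\kappa'$. By symmetry the inclusion is an equality, so $\Lambda_\RR$ is $\kappa'_p$-almost surely equal to a single subspace $I_p$. The field $I$ is measurable because $p\mapsto\kappa'_p$ is, and invariant because $\kappa'$ is. Applying \eqref{eq-incl} to two limit measures, in both orders, shows that $I$ does not depend on $\kappa'$. For general $\kappa$, \eqref{eq-incl} is the last assertion.
\end{proof}

\begin{lemma}\label{lem-collapse}
Let $\delta_t(p)$ be the largest $|\cdot|_0$-distance from $F_p(it)$ of a vector $v\in I_p$ with $|v|_0\le1$. Then $\delta_t\to0$ and $g_t|_I\to0$ in measure.
\end{lemma}

\begin{proof}
Define $\delta(p,\Lambda)\le1$ in the same way, with $\Lambda$ in place of $F_p(it)$. It vanishes almost everywhere for every limit measure. By \eqref{eq-young} and compactness, $\int\delta_t\,d\nu\to0$.

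Fix a limit measure $\kappa$ and a point $(p,\Lambda)$ with $\Lambda_\RR=I_p$. Put $b_t=1+\|S_0\|_{it}$. Below, $c$ denotes finite constants that depend measurably on $(p,\Lambda)$ and not on $t$. If $y\in\bar\Lambda$, the functional $\omega(y,-)$ vanishes on the null space of $\Gamma_{p,\Lambda}$. So $|\omega(y,w)|^2\le c|y|_0^2\,\Gamma_{p,\Lambda}(w)$ for all $w$. By \eqref{eq-Gamma} and \eqref{eq-norm},
\begin{equation}\label{eq-y}
|y|_{it}\le c\,b_t|y|_0\qquad(y\in\bar\Lambda).
\end{equation}

Let $v\in I_p$ with $|v|_0\le1$, and choose $w\in F_p(it)$ with $|w-v|_0\le\delta_t$. Since $h(v,v)=0$,
\[
|w|_{it}^2=h(w,w)-h(v,v)\le3\delta_t .
\]
The vector $y=\frac12(1-S_0)w$ lies in $\bar\Lambda$, and $|y|_{it}\le b_t|w|_{it}$. Since $S_0v=-v$, the difference $y-v=\frac12(1-S_0)(w-v)$ lies in $\bar\Lambda$ and has $|y-v|_0\le c\,\delta_t$. With \eqref{eq-y} we obtain
\[
|v|_{it}\le|y|_{it}+|y-v|_{it}\le c\,b_t\,\delta_t^{1/2}.
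\]
By Lemma \ref{lem-key}, $b_t$ is bounded in $\kappa$-probability. So the right side tends to $0$ in $\kappa$-probability. The norm of $g_t|_{I_p}$ depends only on $p$, and therefore tends to $0$ in $\nu$-measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
\emph{Step 1: construction of $\shP_\infty$.} Fix a limit measure $\kappa$. Let $\tilde\shB$ be the space of triples $x=(p,\Lambda,e)$, where $e$ is an $h$-orthonormal basis of $\Lambda\red\Lambda_\RR$. Give it the measure obtained from $\kappa$ and Haar measure on the bases. Since $d\Phi_s$ preserves $h$, the flow lifts to a measure preserving flow on $\tilde\shB$. Let $z(x,\tau)$ be the matrix of
\[
Z\big(F_p(\tau)\red\Lambda_\RR\,;\,\Lambda\red\Lambda_\RR\big)
\]
in the bases $e$ and $\bar e$. Its size is constant along orbits. It is holomorphic in $\tau$, continuous up to $\RR$, and of norm less than $1$. By \eqref{eq-equiv}, $z(x,s)=z(\Phi_{-s}x,0)$. So (T1) gives
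\[
z(x,it)=\int z(\Phi_{-s}x,0)\,k_t(s)\,ds .
\]
By (T3), $z(x,it)$ converges almost everywhere to the conditional expectation $z_\infty$ of $z(-,0)$ on the invariant sets. The norm of $z_\infty$ is at most the conditional expectation of $\|z(-,0)\|$, which is less than $1$ almost everywhere.

By Lemma \ref{lem-real}, $\Lambda_\RR=I_p$ almost surely. Hence, for almost every $p$, $F_p(it)\red I_p$ converges to a positive Lagrangian of $(I_p^\omega/I_p)_\CC$. Let $(\shP_\infty)_p$ be its preimage in $(I_p^\omega)_\CC$. This is a nonnegative Lagrangian with real part $I_p$. The field $\shP_\infty$ is measurable, and it is invariant because $z_\infty$ is.

\emph{Step 2: proof of (1) and (2).} The two convergence statements are Lemma \ref{lem-collapse} and Step 1. Suppose another field, with real part $I'$, also has these properties. Along some sequence $t_k\to\infty$, the metrics tend to $0$ on $I+I'$ almost everywhere. So $I+I'$ is isotropic by \eqref{eq-norm}, and $I\subset(I')^\omega$. Again by \eqref{eq-norm}, the class of $v\in I$ in $(I')^\omega/I'$ has norm at most $|v|_{it_k}$ with respect to $\shP_{t_k}\red I'$. These reduced norms converge to a norm, so $v\in I'$. By symmetry $I=I'$, and then the two fields agree.

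An invariant field of nonnegative Lagrangians pushes $\nu$ forward to an element of $\shM$. So (2) follows from Lemma \ref{lem-real}.

\emph{Step 3: proof of (3).} Where $\dim I=m$ we have $\shP_\infty=I_\CC$, and the claim is that $\delta_t\to0$ in measure.

Now let $p$ be a point at which the limit of Step 1 exists and $g_t|_{I_p}=O(1/t)$. If $I_p=0$ there is nothing more to prove. Otherwise choose a symplectic basis with $\omega(e_a,f_b)=\delta_{ab}$, such that $f_1,\dots,f_k$ span $I_p$. Then
\[
F_p(\tau)=\Big\{\sum_a x_ae_a+\sum_a(Y(\tau)x)_af_a:\ x\in\CC^m\Big\},
\]
where $Y$ is holomorphic and symmetric, with $\Im Y>0$. Write $Y$ in blocks of sizes $k$ and $m-k$. The reduction $F_p(\tau)\red I_p$ is the graph of $Y_{22}(\tau)$, so $Y_{22}(it)$ has a limit $Y_\infty$. By \eqref{eq-norm}, the matrix of $g_t|_{I_p}$ is
\[
\big((\Im Y(it))^{-1}\big)_{11}\ge(\Im Y_{11}(it))^{-1}.
\]
Hence $\Im Y_{11}(it)\ge ct$ for some $c>0$ and all large $t$, and so $Y_{11}(it)^{-1}=O(1/t)$.

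Apply (T2), and put $G(t)=\int(x^2+t^2)^{-1}d\Omega(x)$. Then $G(t)\to0$, and
\[
\Im Y(it)=t\,(D+G(t)),\qquad Y'(it)=D+\int(x-it)^{-2}d\Omega(x).
\]
Since $Y_{22}(it)$ is bounded, $D_{22}=0$ and $G_{22}(t)=O(1/t)$. Since $D\ge0$, also $D_{12}=0$. The Cauchy--Schwarz inequality for $\Omega$ now gives
\[
\|Y_{12}'(it)\|\le\|G_{11}(t)\|^{1/2}\|G_{22}(t)\|^{1/2}=o(t^{-1/2}).
\]
Thus $Y_{12}(it)=o(t^{1/2})$. It follows that $Y_{11}^{-1}Y_{12}$, $Y_{21}Y_{11}^{-1}$ and $Y_{21}Y_{11}^{-1}Y_{12}$ all tend to $0$.

For $a\in\CC^k$ and $b\in\CC^{m-k}$, take $x=(Y_{11}^{-1}(a-Y_{12}b),\,b)$. Then $x\to(0,b)$ and $Yx\to(a,Y_\infty b)$. The resulting limit vectors fill out $(\shP_\infty)_p$. Hence $(\shP_t)_p\to(\shP_\infty)_p$.
\end{proof}

\begin{remark}
Under $(*)$ with $M$ compact, Theorem \ref{thm-limit} and Lemma \ref{lem-real} give $I=L$, and Lemma \ref{lem-pos}(3) gives $g_t|_I=O(1/t)$. So $\shP_\infty=\Pmix$ almost everywhere.

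The rate in Step 3 cannot simply be dropped for a single holomorphic map. With $\zeta=1-i\tau$, take
\[
Y_{11}=i\zeta^{1/2},\qquad Y_{12}=Y_{21}=\tfrac1{10}\zeta^{1/4+i},\qquad Y_{22}=i.
\]
Then $\Im Y>0$, the vector $f_1$ collapses, and the reduction is constant. But $Y_{12}^2/Y_{11}$ oscillates along the imaginary axis, so there is no limit in the Grassmannian. We do not know whether a smooth geodesic ray on a compact manifold can behave in this way.
\end{remark}

\begin{thebibliography}{BHKMN}

\bibitem[AW]{AW} M. Aizenman and S. Warzel, \emph{On the ubiquity of the Cauchy distribution in spectral problems}, Probab. Theory Related Fields 163 (2015).

\bibitem[AT]{AT} C. Arezzo and G. Tian, \emph{Infinite geodesic rays in the space of K\"ahler potentials}, arXiv:math/0210389.

\bibitem[BFHMN]{BFHMN} T. Baier, A. C. Ferreira, J. Hilgert, J. M. Mour\~ao and J. P. Nunes, \emph{Fibering polarizations and Mabuchi rays on symmetric spaces of compact type}, arXiv:2404.19697.

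\bibitem[BFMN]{BFMN} T. Baier, C. Florentino, J. M. Mour\~ao and J. P. Nunes, \emph{Toric K\"ahler metrics seen from infinity, quantization and compact tropical amoebas}, J. Differential Geom. 89 (2011).

\bibitem[BHKMN]{BHKMN} T. Baier, J. Hilgert, O. Kaya, J. M. Mour\~ao and J. P. Nunes, \emph{Quantization in fibering polarizations, Mabuchi rays and geometric Peter--Weyl theorem}, arXiv:2301.10853.

\bibitem[Be]{Be} B. Berndtsson, \emph{Long geodesics in the space of K\"ahler metrics}, arXiv:2205.01339.

\bibitem[Do]{Do} S. K. Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999).

\bibitem[GT]{GT} F. Gesztesy and E. Tsekanovskii, \emph{On matrix-valued Herglotz functions}, Math. Nachr. 218 (2000).

\bibitem[GS1]{GS1} V. Guillemin and S. Sternberg, \emph{The moment map and collective motion}, Ann. Physics 127 (1980).

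\bibitem[GS2]{GS2} V. Guillemin and S. Sternberg, \emph{The Gel'fand--Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. 52 (1983).

\bibitem[HK]{HK} M. D. Hamilton and H. Konno, \emph{Convergence of K\"ahler to real polarizations on flag manifolds via toric degenerations}, arXiv:1105.0741.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{Symplectic classification of quadratic forms, and general Mehler formulas}, Math. Z. 219 (1995).

\bibitem[LS]{LS} L. Lempert and R. Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991).

\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology 37 (1998).

\bibitem[LW1]{LW} N. C. Leung and D. Wang, \emph{Geodesic rays in the space of K\"ahler metrics with T-symmetry}, arXiv:2211.05324.

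\bibitem[LW2]{LW2} N. C. Leung and D. Wang, \emph{Limit of geometric quantizations on K\"ahler manifolds with T-symmetry}, arXiv:2307.07759.

\bibitem[MN]{MN} J. M. Mour\~ao and J. P. Nunes, \emph{On complexified analytic Hamiltonian flows and geodesics on the space of K\"ahler metrics}, arXiv:1310.4025.

\bibitem[Se]{Se} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. 114 (1992).

\bibitem[Th]{Th} A. Thimm, \emph{Integrable geodesic flows on homogeneous spaces}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[WY]{WY} D. Wang and Y. Yau, \emph{Limits of quantization from mixed to real polarizations on toric varieties}, arXiv:2608.23436.

\bibitem[Zi]{Zi} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
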